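# Density dependence of the fragility of Lennard-Jones glass-formers beyond density-temperature scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-temperature (DT) scaling makes the isochoric fragility of a liquid independent of density, yet simulations of the Kob-Andersen mixture show a slow increase. We derive the form of this density dependence for any 12-6 mixture, with an error bound and without assuming that isomorphs exist. For Brownian dynamics we prove that each line of constant relaxation time $\tau$ follows $T=a\rho^4-b\rho^2$, with its own $a$ and $b$. The error in the correlation function is quadratic in the departure from exact isomorphism and grows at most as $\ln^2\tau$. To this accuracy two isochores fix the kinetic fragility at all densities between them, and the Vogel-Fulcher-Tammann fragility is a ratio of two linear functions of $\rho^2$. This dynamical bound grows with system size. For the thermodynamics we obtain an exact equation and bounds that do not. The formulae reproduce published fragilities at an intermediate density to about 6%.

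## 1 Introduction

The relaxation time of a glass-forming liquid rises on cooling at a rate that differs widely between materials, and fragility measures this rate. In many liquids the reduced relaxation time depends on density $\rho$ and temperature $T$ almost entirely through one variable, $h(\rho)/T$. If this DT scaling is exact, the fragility at constant volume is the same on every isochore [1]. It is exact for inverse power law potentials. For other liquids, isomorph theory traces it to strong correlations between virial and potential energy [2].

Sengupta, Schrøder and Sastry [3] tested this expectation in the Kob-Andersen (KA) mixture. Between $\rho=1.10$ and $1.35$ the kinetic fragility changed by a factor of about 1.3, much less than the factor of 3 found earlier [4]. They attributed the remaining change to deviations from scaling at low density, where the virial turns negative. Later simulations show that the increase continues up to $\rho=1.6$ [5], so it is not confined to such states.

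The closest theoretical work is the following. For Lennard-Jones (LJ) systems, isomorph theory gives $h(\rho)=a\rho^4-b\rho^2$ [6,7], a form that goes back to Rosenfeld [8]. Bailey *et al.* [9] derived exact fluctuation formulae for the variation of the specific heat and the scaling exponent along lines of constant excess entropy. Schrøder and Dyre [10] allowed $a$ and $b$ to depend on the excess entropy, and so predicted how the specific heat changes along an isomorph. Their theory assumes that the potential energy determines the virial, and it identifies lines of constant relaxation time (isochrones) with lines of constant excess entropy. Neither assumption is exact for an LJ mixture, and the theory does not estimate the resulting error. A fragility drift is a small effect, so without such an estimate one cannot tell whether a predicted drift exceeds what has been neglected. General sensitivity bounds based on the relative entropy of trajectories [11] do not help, because they are of first order and grow as a power of time.

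Here we remove both assumptions. We show that the two-term form holds for each isochrone separately, whether or not the entropy is constant on it, with an error of second order. The drift of the fragility is in general of first order, so its density dependence is determined. We then derive the corresponding exact equation for the thermodynamics. The two-term form is due to Refs. [6–8,10]. The new results are the error bound (Result 1), the fragility law with its error (Result 2), and the closed equation that gives the thermodynamic error (Result 3).

## 2 Model details

We consider $N$ particles in a periodic cube, with pair potentials

$$
v_{\alpha\beta}(r)=4\epsilon_{\alpha\beta}\left[(\sigma_{\alpha\beta}/r)^{12}-(\sigma_{\alpha\beta}/r)^{6}\right]
$$

summed over periodic images. The composition and the positive parameters are arbitrary, so the KA mixture is included. We do not treat the effect of a cutoff. We set $k_B=1$.

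The dynamics is Brownian, with free diffusion coefficient $D_0$. Simulations indicate that slow relaxation in the KA mixture is insensitive to the microscopic dynamics [12], but our dynamical results are proved only for the Brownian case. No simulations were performed for this work.

## 3 Definitions

### 3.1 Reduced units

Lengths are measured in units of $\rho^{-1/3}$ and times in units of $\rho^{-2/3}/D_0$. The configuration $X$ then lies on a torus that does not depend on density. The potential energy and virial are

$$
U=\rho^4\Phi_{12}(X)-\rho^2\Phi_6(X),\qquad W=4\rho^4\Phi_{12}(X)-2\rho^2\Phi_6(X),
$$

where $\Phi_{12}$ and $\Phi_6$ do not depend on the state point. The Boltzmann weight is $e^{-V}$ and the generator of the dynamics is $\mathcal L=\nabla^2-\nabla V\cdot\nabla$, with

$$
V=U/T=x\Phi_{12}-y\Phi_6,\qquad x=\rho^4/T,\quad y=\rho^2/T. \tag{1}
$$

Angular brackets denote canonical averages, and $\Delta O=O-\langle O\rangle$.

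### 3.2 Chords

Take two state points with densities $\rho_0<\rho_1$ and reduced potentials $V_0,V_1$. Define

$$
\phi=V_1-V_0,\qquad V_z=V_0+z\phi,\qquad 0\le z\le1 .
$$

By Eq. (1), each $V_z$ is again a state point of the same mixture. These points form a straight segment $ax-by=1$, that is, the curve $T=a\rho^4-b\rho^2$. We call it the *chord*.

For any quantity $Y$ known at $\rho_0$ and $\rho_1$, we write $\hat Y$ for its interpolation by the same two powers:

$$
\hat Y(\rho)=\frac{\rho^2}{\rho_1^2-\rho_0^2}\left[(\rho_1^2-\rho^2)\frac{Y(\rho_0)}{\rho_0^2}+(\rho^2-\rho_0^2)\frac{Y(\rho_1)}{\rho_1^2}\right]. \tag{2}
$$

The two end points are exactly isomorphic if and only if $\phi$ is constant. We therefore measure the departure from isomorphism by $\sigma^2=\langle\Delta\phi^2\rangle$.

### 3.3 Relaxation times

Let $f=\exp[i\mathbf k\cdot(\mathbf x_1-\mathbf x_2)]$ for two tagged particles and a wave vector near the main peak of the structure factor. The difference removes the drift of the centre of mass. For independently moving particles, the autocorrelation of $f$ is the square of the self intermediate scattering function. We use its average over an exponential time window,

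$$
C(t)=\int_0^\infty e^{-s}\,\big\langle \bar f(X(0))\,f(X(st))\big\rangle\,ds .
$$

This function decreases from 1, and $\tau$ is defined by $C(\tau)=1/2$. For exponential relaxation, $\tau$ is the usual decay time.

### 3.4 Fragility

The isochoric steepness index is $m=-(\partial\ln\tau/\partial\ln T)_\rho$. A measure over a finite window, of the kind used in Ref. [13], is the ratio

$$
r(\rho)=T_+(\rho)/T_-(\rho)
$$

of the temperatures of a faster ($+$) and a slower ($-$) isochrone. The closer $r$ is to 1, the more fragile the liquid.

As in Ref. [3], the Vogel-Fulcher-Tammann (VFT) fragility $K_{VFT}$ and the thermodynamic fragility $K_T$ are defined by

$$
L\equiv\ln\frac{\tau}{\tau_0}=\frac{1}{K_{VFT}(T/T_{VFT}-1)},\qquad TS_c=K_T\left(\frac{T}{T_K}-1\right). \tag{3}
$$

Here $S_c$ is the configurational entropy per particle and $T_K$ the Kauzmann temperature.

### 3.5 Pressure-energy correlation

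Let $R$ be the correlation coefficient of $W$ and $U$. Let $\gamma=\langle\Delta W\Delta U\rangle/\langle\Delta U^2\rangle$ and $c_V=\langle\Delta U^2\rangle/NT^2$. The part of the virial not accounted for by the energy defines

$$
G=\frac{\langle(\Delta W-\gamma\Delta U)^2\rangle}{NT}=Tc_V\gamma^2\,(R^{-2}-1)\ \ge0 . \tag{4}
$$

Write $\ell=\ln\rho$, and let $\hat\gamma=d\ln\hat T/d\ell$ be the slope of a chord. Along the chord, $\phi\,dz=(W-\hat\gamma U)\,d\ell/T$. Since $W-\gamma U$ is uncorrelated with $U$,

$$
\sigma^2=Nc_V\left[\gamma^2(R^{-2}-1)+(\hat\gamma-\gamma)^2\right](d\ell/dz)^2 . \tag{5}
$$

## 4 Results: How does the fragility depend on density?

### 4.1 The relaxation function along a chord

Define the purely static quantity

$$
M(t)=\sup_{0\le z\le 1}\ \inf_{p=1,2,\dots}\Big[\langle\Delta\phi^{2p}\rangle_z+4p^2t\,\langle\Delta\phi^{2p-2}|\nabla\phi|^2\rangle_z\Big]^{1/p}. \tag{6}
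$$

It is homogeneous of degree two in $\phi$.

**Result 1.** *For every $N$, every pair of state points and every $t>0$,*

$$
\big|C_z(t)-(1-z)C_0(t)-zC_1(t)\big|\le z(1-z)\,M(t). \tag{7}
$$

**Proof.** We first take $V_0$ and $V_1$ to be any two smooth functions on the torus.

*(i) Variational form.* The function $\psi=(1-t\mathcal L)^{-1}f$ is an average of $f$ over trajectories. Hence $|\psi|\le1$, and $C=\langle\bar f\psi\rangle$. Introduce

$$
\xi=(\psi-f,\ \sqrt t\,\nabla\psi),\qquad \mathcal E=\{(h,\ \sqrt t\,\nabla h):h\in H^1\}.
$$

Let $\|\cdot\|$ be the $L^2$ norm for the Boltzmann measure, and $P$ the orthogonal projection onto $\mathcal E$. The equation for $\psi$ says that $\xi$ is orthogonal to $\mathcal E$:

$$
\langle\bar h(\psi-f)\rangle+t\langle\nabla\bar h\cdot\nabla\psi\rangle=0\quad\text{for all }h. \tag{8}
$$

Taking $h=\psi$ and using $|f|=1$ gives $\|\xi\|^2=1-C\le1$.

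*(ii) Derivatives along the chord.* Primes denote $d/dz$. The form in Eq. (8) is coercive and smooth in $z$, so $\psi$ is smooth in $z$ as an element of $H^1$. For any observable,

$$
\langle O\rangle'=\langle O'\rangle-\langle\Delta\phi\,O\rangle ,
$$

and in particular $(\Delta\phi)'=\sigma^2$. The vector $\xi'$ lies in $\mathcal E$, so differentiating Eq. (8) gives $\xi'=P(\Delta\phi\,\xi)$. Since $\xi'$ is orthogonal to $\xi$,

$$
C'=\langle\Delta\phi\,|\xi|^2\rangle . \tag{9}
$$

Differentiating once more,

$$
C''=\sigma^2(1-C)-\|\Delta\phi\,\xi\|^2+2\|P(\Delta\phi\,\xi)\|^2 . \tag{10}
$$

Such second variations are familiar from the theory of composites [14]. Because $P$ is a projection,

$$
|C''|\le\sigma^2+\|\Delta\phi\,\xi\|^2 . \tag{11}
$$

*(iii) Control of rare configurations.* In a supercooled liquid $|\xi|^2$ is concentrated on barrier configurations, which have very small Boltzmann weight. We must show that they cannot make the last term of Eq. (11) large. We use a Caccioppoli estimate. For real smooth $\eta$, take $h=\eta^2\psi$ in Eq. (8):

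$$
\|\eta\xi\|^2=-\langle\eta^2\bar f(\psi-f)\rangle-2t\langle\eta\bar\psi\,\nabla\eta\cdot\nabla\psi\rangle .
$$

As $|f|,|\psi|\le1$, the Cauchy-Schwarz inequality bounds the right side by $\|\eta\xi\|\,\langle\eta^2+4t|\nabla\eta|^2\rangle^{1/2}$. Therefore

$$
\|\eta\xi\|^2\le\langle\eta^2+4t|\nabla\eta|^2\rangle . \tag{12}
$$

Choose $\eta=\Delta\phi^p$. Hölder's inequality and $\|\xi\|\le1$ give

$$
\|\Delta\phi\,\xi\|^2\le\langle\Delta\phi^{2p}|\xi|^2\rangle^{1/p}
\le\big[\langle\Delta\phi^{2p}\rangle+4p^2t\langle\Delta\phi^{2p-2}|\nabla\phi|^2\rangle\big]^{1/p}.
$$

This holds for every $p$, so $\|\Delta\phi\,\xi\|^2\le M$. Jensen's inequality gives $\sigma^2\le M$. Hence $|C''|\le2M$, and integrating twice gives Eq. (7).

*(iv) The singular core.* Replace each squared reduced distance $r^2$ by $r^2+r_0^2$, which preserves Eq. (1). Uniformly in $r_0$, $\Phi_6$ is bounded by a multiple of $1+\Phi_{12}^{1/2}$, and both gradients by a multiple of $(1+\Phi_{12})^{13/12}$. The integrands in Eq. (6), including the Boltzmann factor, are therefore uniformly bounded, and the moments converge as $r_0\to0$. The function $C$ also converges, because the drifts converge away from collisions and LJ particles almost surely do not collide. Equation (7), written as a double integral over $z$, passes to the limit. ∎

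### 4.2 Size of the error

Time enters Eq. (6) only through $t^{1/p}$, and choosing $p\approx\ln t$ makes this factor bounded.

Fix $N$ and a compact set of couplings with $x>0$. Then $\Phi_{12}$ has an exponential moment, and $\sigma$ is a norm on the span of $\Phi_{12}$ and $\Phi_6$. With the estimates in step (iv), there is a constant $c$ such that

$$
\langle\Delta\phi^{2p}\rangle^{1/2p}\le cp\,\sigma,\qquad \langle|\nabla\phi|^{2p}\rangle^{1/2p}\le cp^2\sigma .
$$

By Hölder's inequality, the expression minimized in Eq. (6) is at most $(cp\sigma)^2(1+4p^4t)^{1/p}$. Taking $p=\lceil\ln(2+t)\rceil$ gives

$$
M(t)\le c'\,\sigma_{\max}^2\,\ln^2(2+t). \tag{13}
$$

Here $\sigma_{\max}$ is the maximum along the chord, and $c'$ does not depend on $t$ or on the chord.

Gaussian fluctuations give a better and explicit bound. Suppose that for $p=\lceil\ln(1+\omega t)\rceil$ we have $\langle\Delta\phi^{2p}\rangle\le(p\sigma^2)^p$ and $\langle|\nabla\phi|^{2p}\rangle\le(\omega\sigma^2)^p$. The same expression is then at most $p\sigma^2(1+4p\omega t)^{1/p}$, so

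$$
M(t)\le4e\,\sigma_{\max}^2\,\lceil\ln(1+\omega t)\rceil . \tag{14}
$$

Kramers' rate formula shows that this order cannot be improved for general potentials. Take a ring made of two harmonic wells of unit curvature and half-width $d\gg1$, joined at two cusps. Let $\phi$ be linear in each well and equal to $\pm\sigma d$ at the two cusps, and let $f$ distinguish the wells. To leading order the relaxation rate is $\kappa(z)=\kappa(0)\cosh(z\sigma d)$, and $C=1/(1+\kappa t)$. At $t=1/\kappa(0)$ we have $\ln t\simeq d^2/2$, so $|C''|\simeq\tfrac12\sigma^2\ln t$.

There is one important limitation. By Eq. (5), $\sigma^2$ is proportional to $N$. For $N=1000$ and the density interval of Ref. [3], the right side of Eq. (7) exceeds 1. Result 1 thus establishes the order of the error and its slow growth with $\tau$, but it is not a useful numerical error bar for that simulation.

### 4.3 Density dependence of the kinetic fragility

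Let both ends of a chord have the same relaxation time $\tau$. Equation (7) then gives $|C(\tau)-\tfrac12|\le M(\tau)/4$ on the whole chord. To turn this into a temperature error, we need only that cooling slows the liquid.

**Result 2.** *Let $\rho_0\le\rho\le\rho_1$. Suppose that on this isochore $-\partial C(\tau)/\partial\ln T\ge\chi>0$ throughout the range $|\ln(T/\hat T)|\le\delta$, where $\delta=M(\tau)/4\chi$. Then the isochrone $\tau$ crosses the isochore within this range.*

*For two such isochrones, with chords $\hat T_\pm=a_\pm\rho^4-b_\pm\rho^2$ and $a_-b_-\neq0$,*

$$
\left|\ln\frac{r(\rho)}{\hat r(\rho)}\right|\le\delta_++\delta_-,\qquad
\hat r=\frac{a_+\rho^2-b_+}{a_-\rho^2-b_-}=\frac{a_+}{a_-}\,\frac{\hat\gamma-2}{2}-\frac{b_+}{b_-}\,\frac{\hat\gamma-4}{2}, \tag{15}
$$

*where $\hat\gamma(\rho)$ is the slope of the slower chord.*

**Proof.** Moving by $\delta$ in $\ln T$ changes $C(\tau)$ by at least $M/4$, in either direction. So $C(\tau)$ takes the value $1/2$ within the range. Dividing the two resulting temperatures gives the inequality. The last form in Eq. (15) follows from $a_-\rho^4=(\hat\gamma-2)\hat T_-/2$ and $b_-\rho^2=(\hat\gamma-4)\hat T_-/2$. ∎

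On an isochrone, $-\partial C/\partial\ln T=m\,|\partial C/\partial\ln t|$. For Arrhenius or steeper behaviour, $m$ grows at least as fast as $\ln\tau$. When Eq. (14) applies, at fixed $\sigma$, $\omega$ and stretching, $\delta$ therefore stays bounded however slow the liquid becomes.

The order of the error is what makes Eq. (15) informative. Equation (9) is linear in $\phi$, and no symmetry makes it vanish. In general, then, isochrones depart from lines of constant entropy at first order in $\sigma$, and $r$ drifts at first order. Equation (15) retains these effects and neglects only terms of order $\sigma^2$.

Now suppose the VFT form holds with a reduced prefactor $\tau_0$ that does not depend on density. Equation (3) reads $T=T_{VFT}+B/L$, with $B=T_{VFT}/K_{VFT}$. Two isochrones give

$$
T_{VFT}=\frac{L_-T_--L_+T_+}{L_--L_+},\qquad B=\frac{L_-L_+(T_+-T_-)}{L_--L_+}. \tag{16}
$$

Both expressions are linear in $T_\pm$. Hence $T_{VFT}$ and $B$ each obey Eq. (2), with errors obtained by inserting $|T_\pm-\hat T_\pm|\le\hat T_\pm(e^{\delta_\pm}-1)$ in Eq. (16). Up to these second-order errors,

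$$
K_{VFT}(\rho)=\frac{\hat T_{VFT}}{\hat B}=K_\infty\,\frac{\rho^2-\lambda_1}{\rho^2-\lambda_2}. \tag{17}
$$

The three constants are fixed by VFT fits on two isochores.

Three consequences follow, to the same accuracy.

1. The fragility is monotonic in density. It is constant only if $a_+/a_-=b_+/b_-$, which is DT scaling.
2. The ratio $r$ is linear in the scaling exponent. An approximately linear relation between $\gamma$ and $1/m$ has been observed across different materials [15]. Equation (15) gives a relation of this kind within one material.
3. The drift is largest at low density, because $d\hat\gamma/d\ell=-(\hat\gamma-2)(\hat\gamma-4)$. With $\hat\gamma=5.16$ at $\rho=1.2$ [16], one finds $\hat\gamma=5.55$ at $\rho=1.10$ and $4.82$ at $\rho=1.35$. Then $|d\hat r/d\ell|$ is 2.4 times larger at the lower density. The sign of the virial plays no role in this.

### 4.4 Density dependence of the thermodynamic fragility

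Let $u(s,\ell)$ be the mean potential energy per particle at excess entropy $s$. Define

$$
\mathcal D=(\partial_\ell-2)(\partial_\ell-4),\qquad g(\rho)=\frac18\left(\frac{\rho^2}{\rho_0^2}-1\right)\left(1-\frac{\rho^2}{\rho_1^2}\right).
$$

**Result 3.** *For every $N$, at constant $s$,*

$$
\mathcal Du=-G,\qquad \mathcal DT=-\partial_sG,\qquad \mathcal D(T/c_V)=-\partial_s^2G. \tag{18}
$$

*Consequently $0\le u-\hat u\le g\,G_{\max}$, where the maximum is over the line of constant $s$ between $\rho_0$ and $\rho_1$. The mean temperature $\bar T=[u(s_2)-u(s_1)]/(s_2-s_1)$ of an entropy window $s_1<s_2$ obeys*

$$
|\bar T-\hat{\bar T}|\le\frac{g\,\max_\rho|G(s_2,\rho)-G(s_1,\rho)|}{s_2-s_1}. \tag{19}
$$

**Proof.** With $w=\langle W\rangle/N$ we have $du=T\,ds+w\,d\ell$, and $d\ln T/d\ell=\gamma$ at constant $s$ [2]. At fixed $X$, $\partial_\ell W=6W-8U$. Differentiating the canonical average along the line of constant $s$, as in Ref. [9], gives

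$$
\partial_\ell w=6w-8u-\frac{\langle\Delta W(\Delta W-\gamma\Delta U)\rangle}{NT}=6w-8u-G .
$$

Since $w=\partial_\ell u$, this is the first equation in (18). The other two follow from $\partial_su=T$ and $\partial_sT=T/c_V$.

For any $Y$, setting $\lambda=\rho^{-2}$ gives $\mathcal DY=4\,\partial_\lambda^2(Y/\rho^4)$. Equation (2) is linear interpolation of $Y/\rho^4$ in $\lambda$. The remainder formula for linear interpolation therefore gives

$$
Y-\hat Y=-g\;\overline{\mathcal DY}, \tag{20}
$$

where the bar is an average over $[\rho_0,\rho_1]$ with a positive weight independent of $Y$. Applying Eq. (20) to $u$ and to $\bar T$ completes the proof. ∎

No factor of $N$ appears in these bounds. The ratio of the mean temperatures of two windows is a calorimetric analogue of $r$, and it obeys Eq. (15) with errors given by Eq. (19). Equation (18) also shows that the temperature and specific-heat formulae of Ref. [10] do not require $R=1$. They are exact whenever $G$ does not vary along isochores.

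For $\rho_0=1.10$ and $\rho_1=1.35$ one has $g\le0.0054$. Representative KA values ($R\approx0.94$, $\gamma=5.16$, $c_V\approx2$, $T=0.5$) give $G\approx3.5$. If $G$ stays below 4, the error in $u$ is at most about $0.02$. For a window of unit width, the error in $\bar T$ is then a few per cent at most.

To reach the configurational entropy, we use the harmonic approximation and neglect the dependence of basin curvature on depth:

$$
S_c=s-\tfrac32\ln[T/k(\rho)]+\text{const}.
$$

Here $k$ is the geometric mean stiffness in reduced coordinates, and we assume $c_V>3/2$. Put $e=u-\tfrac32T$ and $\gamma_k=d\ln k/d\ell$. Then

$$
de=T\,dS_c+\left(w-\tfrac32T\gamma_k\right)d\ell .
$$

A line of constant $S_c$ has a slope $\gamma_c$ given by $c_V(\gamma_c-\gamma)=\tfrac32(\gamma_c-\gamma_k)$. Along it,

$$
\frac{dw}{d\ell}=6w-8u-G+Tc_V\gamma(\gamma_c-\gamma).
$$

Substituting these relations in $\mathcal De$, at constant $S_c$, gives

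$$
\mathcal De=-G_c,\qquad G_c=G-\frac{3Tc_V(\gamma-\gamma_k)^2}{2c_V-3}+\frac{3T}{2}\,\frac{\mathcal Dk}{k}. \tag{21}
$$

By Eq. (3), the first two derivatives of $e$ with respect to $S_c$, at $S_c=0$, are $T_K$ and $\Theta=T_K^2/K_T$. Equation (20) then gives

$$
K_T=\frac{\big(\hat T_K+g\,\overline{\partial G_c/\partial S_c}\big)^2}{\hat\Theta+g\,\overline{\partial^2G_c/\partial S_c^2}} . \tag{22}
$$

The leading form, $K_T=\hat T_K^2/\hat\Theta$, replaces the power law $K_T\propto\rho^\gamma$ of Ref. [3]. The correction terms are explicit, but unlike Eq. (19) they are not bounded by $R$ alone. If the Adam-Gibbs relation $L=A/TS_c$ holds, Eqs. (17) and (22) also fix the density dependence of its coefficient, $A=K_T/K_{VFT}$.

### 4.5 Comparison with earlier work

Banerjee *et al.* [5] tabulate fit parameters for the KA mixture at $\rho=1.2$, $1.4$ and $1.6$. We use the outer two densities to predict the middle one, for which Eq. (2) reads

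$$
\hat Y(1.4)=0.729\,Y(1.2)+0.355\,Y(1.6).
$$

We set $T_{VFT}=T_K$, since they report the two to be close. There are no adjustable parameters.

**Table 1.** Predictions at $\rho=1.4$ from Eqs. (2), (17) and the leading form of (22), compared with power-law interpolation and with Ref. [5].

| Quantity | $\rho=1.2$ | $\rho=1.6$ | Predicted | Power law | Reported |
|---|---|---|---|---|---|
| $T_K$ | 0.27 | 1.18 | 0.616 | 0.595 | 0.63 |
| $K_T$ | 0.3084 | 1.307 | 0.689 | 0.669 | 0.723 |
| $K_{VFT}$ (relaxation time) | 0.187 | 0.291 | 0.247 | 0.237 | 0.255 |
| $K_{VFT}$ (diffusivity) | 0.151 | 0.284 | 0.222 | 0.212 | 0.209 |

All four predictions are within about 6%, and three are closer than the power law. This is only a consistency check. The data come from Newtonian dynamics with a truncated potential, and VFT parameters depend on the fitting window [3].

Our results fix the form of the drift but leave its amplitude to be measured. One further assumption, which we have not proved, gives an estimate. Suppose all isochrones are one curve up to a rescaling of density, as in freezing-density scaling [17]. Then $m\hat\gamma$ is constant along an isochrone.

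The VFT form gives $K_{VFT}=(m-L)/L^2$ and $m/L=T/(T-T_{VFT})$. At $\rho=1.2$ and $T=0.5$, with $T_{VFT}\approx0.30$ [18], we have $m/L=2.5$. The exponents of Sec. 4.3 then yield

$$
\frac{K_{VFT}(1.35)}{K_{VFT}(1.10)}\approx\frac{2.5\times5.16/4.82-1}{2.5\times5.16/5.55-1}\approx1.27 ,
$$

close to the factor 1.3 of Ref. [3].

## 5 Conclusions

We have determined the form of the density dependence that DT scaling leaves unexplained in the fragility of LJ mixtures. For Brownian dynamics, each isochrone is a straight line in the plane of the two couplings, up to an error that is quadratic in the departure from isomorphism and polylogarithmic in the relaxation time. The kinetic fragility then obeys Eqs. (15) and (17), and two isochores determine it at all densities between them. The larger deviations at low density follow from these equations, without reference to negative virials. For the thermodynamics, the correction to the isomorph prediction is given exactly by the residual virial fluctuation $G$, with bounds independent of system size.

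Two problems remain open. The dynamical bound grows with $N$, and removing this growth would need information on the spatial range of dynamical correlations. We also have no corresponding proof for Newtonian dynamics.

## References

1. C. Alba-Simionesco, A. Cailliaux, A. Alegría, G. Tarjus, Europhys. Lett. **68**, 58 (2004); C. Alba-Simionesco, G. Tarjus, arXiv:2207.10365.
2. N. Gnan, T. B. Schrøder, U. R. Pedersen, N. P. Bailey, J. C. Dyre, J. Chem. Phys. **131**, 234504 (2009).
3. S. Sengupta, T. B. Schrøder, S. Sastry, Eur. Phys. J. E **36**, 141 (2013); arXiv:1309.6891.
4. S. Sastry, Nature **409**, 164 (2001).
5. A. Banerjee, M. K. Nandi, S. Sastry, S. M. Bhattacharyya, J. Chem. Phys. **145**, 034502 (2016); arXiv:1604.03674.
6. T. S. Ingebrigtsen, L. Bøhling, T. B. Schrøder, J. C. Dyre, J. Chem. Phys. **136**, 061102 (2012).
7. L. Bøhling *et al.*, New J. Phys. **14**, 113035 (2012).
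8. Y. Rosenfeld, Mol. Phys. **32**, 963 (1976).
9. N. P. Bailey, L. Bøhling, A. A. Veldhorst, T. B. Schrøder, J. C. Dyre, J. Chem. Phys. **139**, 184506 (2013).
10. T. B. Schrøder, J. C. Dyre, J. Chem. Phys. **141**, 204502 (2014).
11. P. Dupuis, M. A. Katsoulakis, Y. Pantazis, P. Plecháč, SIAM/ASA J. Uncertain. Quantif. **4**, 80 (2016).
12. T. Gleim, W. Kob, K. Binder, Phys. Rev. Lett. **81**, 4404 (1998).
13. R. Richert, C. A. Angell, J. Chem. Phys. **108**, 9016 (1998).
14. G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).
15. R. Casalini, C. M. Roland, Phys. Rev. E **72**, 031503 (2005).
16. U. R. Pedersen, T. B. Schrøder, J. C. Dyre, Phys. Rev. Lett. **105**, 157801 (2010).
17. S. A. Khrapak, A. G. Khrapak, Phys. Rev. E **103**, 042122 (2021).
18. S. Sastry, Phys. Rev. Lett. **85**, 590 (2000).
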